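\documentclass[a4paper, 11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\pf{\noindent{\it Proof:}~}
\def\W{\mathscr{W}}
\def\V{\widehat{V}}
\def\fn{\mathfrak{n}}
\def\ft{\mathfrak{t}}
\def\fm{\mathfrak{m}}
\def\R{\mathbb{R}}

\begin{document}

\title[Asymptotic solitons without noncollapsing]{Asymptotic solitons, $\mathscr{W}$-entropy and reduced volume without noncollapsing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perelman proved that a $\kappa$-noncollapsed ancient Ricci flow with bounded nonnegative curvature operator is asymptotic to a shrinking soliton. On such a flow the $\W$-entropy, the Nash entropy and the logarithm of the reduced volume have a common limit. We study the same flows without the noncollapsing assumption, in every dimension and with no Type I bound. Outside a set of scales of logarithmic density zero, the blow-downs subconverge locally to the product of a shrinking soliton and a collapsed flat $\R^k$. Along them the Nash entropy and the $\W$-entropy fall short of the logarithm of the reduced volume by exactly $k/2$ and $k$. In dimension three and in the K\"ahler case, the reduced volume decays like $t^{-k/2+o(1)}$ for a single integer $k$, which vanishes only for noncollapsed flows.
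\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Singularities of Hamilton's Ricci flow \cite{Ham82} are modeled on solutions which exist for all negative times. After reversing time, these become solutions of the backward Ricci flow
\begin{equation}\label{flow}
\frac{\partial}{\partial t}g=2Rc\ ,\qquad t\in[0,\infty).
\end{equation}
We write $d_t$, $B_t(x,r)$, $d\mu_t$ and $V_t$ for the distance, the balls, the volume element and the volume of $g(t)$.

\begin{definition}
In this paper an \textbf{ancient solution} is a complete connected solution $(M^n,g(t))$ of \eqref{flow} whose curvature operator $Rm$ is bounded and nonnegative. It is \textbf{noncollapsed} if, for some $\kappa>0$, every ball $B_t(x,r)$ on which $|Rm|\le r^{-2}$ has volume at least $\kappa r^n$. A non-flat noncollapsed ancient solution is a \textbf{$\kappa$-solution}.
\end{definition}

Fix $y\in M$. Let $\ell$ be Perelman's reduced distance and $H=(4\pi t)^{-n/2}e^{-f}$ the conjugate heat kernel, both based at $(y,0)$, and put $d\nu_t=H\,d\mu_t$. The \textbf{$\W$-entropy}, the \textbf{Nash entropy} and the \textbf{reduced volume} are
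\begin{gather*}
\W(t)=\int_M\big[t(|\nabla f|^2+R)+f-n\big]d\nu_t\ ,\qquad N(t)=\int_M f\,d\nu_t-\frac n2\ ,\\
\V(t)=\int_M(4\pi t)^{-n/2}e^{-\ell}d\mu_t\ .
\end{gather*}
All three are nonincreasing. Perelman \cite[11.2]{Per} proved that a $\kappa$-solution, rescaled around points where $\ell\le n/2$, subconverges to a non-flat gradient shrinking soliton. Ni \cite{Ni} asked whether
\begin{equation}\label{Ni}
\lim_{t\to\infty}\W(t)=\lim_{t\to\infty}N(t)=\lim_{t\to\infty}\ln\V(t).
\end{equation}
Xu \cite{Xu} proved this for Type I $\kappa$-solutions, by combining Gaussian bounds for $H$ with a computation on the asymptotic soliton. Y. Zhang \cite{Zh} proved it for all $\kappa$-solutions, and showed that an ancient solution is noncollapsed if and only if its entropy is bounded. Chan, Ma and Zhang \cite{CMZ} replaced the curvature sign by the existence of a smooth blow-down limit. Bamler's structure theory \cite{Bam2} produces singular asymptotic solitons from a lower bound on $N$.

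All these results concern noncollapsed flows, whereas many ancient solutions are collapsed. Examples are the cigar, the King--Rosenau solution, Cao's steady K\"ahler solitons \cite{Cao}, the flows on spheres in \cite{BKN}, and Lai's flying wings \cite{Lai1}. On these flows the three quantities in \eqref{Ni} tend to $-\infty$, and their monotonicity no longer forces any soliton equation.

\begin{question}\label{ques}
Does every ancient solution have an asymptotic soliton? What replaces \eqref{Ni} when the solution is collapsed?
\end{question}

Answers are known in special classes. Ancient solutions on surfaces are classified (see \cite{DHS}), Lai \cite{Lai2} determined the asymptotics of three-dimensional steady solitons, and Krishnan and Pediconi \cite{KP} found shrinking blow-downs of collapsed ancient homogeneous flows. We answer the question in general.

We first say what a limit is. Let $t_i\to\infty$, choose $p_i$ with $\ell(p_i,t_i)\le n/2$, and put $g_i(t)=t_i^{-1}g(t_it)$. At bounded distance from $p_i$ the curvature of $g_i$ is bounded, but the injectivity radius may tend to zero. We therefore pull $g_i$ back to small Euclidean balls by exponential maps. A subsequence converges smoothly on each ball, and we call the resulting family of charts a \textbf{blow-down limit}. It is a Ricci flow on an \'etale groupoid in the sense of Lott \cite{Lo1}. The deck transformations of the exponential maps converge to a pseudogroup of isometries, and we call the Killing fields of this pseudogroup \textbf{collapsed}. Details are in Section \ref{sec3}.

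\begin{theorem}\label{thmA}
Let $(M^n,g(t))$ be any ancient solution and $y\in M$. There is a set $E\subset[1,\infty)$ with
\[
\lim_{T\to\infty}\frac1{\ln T}\int_{E\cap[1,T]}\frac{dt}{t}=1
\]
such that every sequence $t_i\to\infty$ in $E$ has a subsequence with the following properties, for some integer $k\in[0,n]$.
\begin{enumerate}
\item The blow-down limit is locally a product $\R^k\times\Sigma^{n-k}$, and the translations of $\R^k$ are collapsed. The reduced distances converge to a smooth function $\ell_\infty$ on $\Sigma$, and
\[
Rc+\nabla^2\ell_\infty=\frac{g}{2t}\qquad\text{on }\Sigma .
\]
\item The entropies and the reduced volume satisfy
\begin{equation}\label{main}
\lim_{i\to\infty}\big[\ln\V(t_i)-N(t_i)\big]=\frac k2\ ,\qquad
\lim_{i\to\infty}\big[\ln\V(t_i)-\W(t_i)\big]=k .
\end{equation}
\item If $k=0$ and the limit is flat, then $(M,g(t))$ is Euclidean space.
\end{enumerate}
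\end{theorem}

Thus Ni's equation acquires a defect, and the defect is an integer which counts the collapsed flat directions. Every $k$ occurs, as $\R^{n-k}\times T^k$ shows, and the cigar has $k=1$. The density statement is uniform over all ancient solutions of a given dimension (Proposition \ref{most}).

In two important cases $k$ is an invariant of the flow, and it governs the reduced volume at all large times.

\begin{theorem}\label{thmB}
Let $(M^n,g(t))$ be an ancient solution which is K\"ahler or has dimension $n\le3$. Then there is an integer $k\in[0,n]$ such that
\[
\lim_{t\to\infty}\frac{\W(t)}{\ln t}=\lim_{t\to\infty}\frac{N(t)}{\ln t}=\lim_{t\to\infty}\frac{\ln\V(t)}{\ln t}=-\frac k2 .
\]
The set $E$ in Theorem \ref{thmA} can be chosen so that only this $k$ occurs. The solution is noncollapsed if and only if $k=0$.
\end{theorem}

So such a flow is either noncollapsed or satisfies $\V(t)\le t^{-1/2+o(1)}$. This resembles Wang's dichotomy for convex ancient mean curvature flows \cite{Wa}. In dimension three the sign of $Rm$ is automatic \cite{Ch}.

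\begin{remark}
We do not know whether one can take $E=[1,\infty)$ in Theorem \ref{thmA}, or whether Theorem \ref{thmB} holds without its extra assumption.
\end{remark}

The proof rests on a renormalization of $\W$. In a collapsing sequence, $e^{\W}$ tends to zero and the number of deck transformations tends to infinity. The product of $e^{\W}$ with their counting measure converges to a Haar measure on the Lie algebra of collapsed fields. Using $Rm\geq0$, we construct a second Haar measure which the flow conserves, apart from a scaling factor on the parallel fields. The logarithm of the ratio of the two measures is finite and monotone, and it is constant only on the solitons of Theorem \ref{thmA}. It is neither bounded nor continuous, but by Poincar\'e recurrence it is constant along almost every limit flow. Lott \cite{Lo2} earlier used modified entropies on collapsed limits, for immortal flows with abelian symmetry. Studying rescalings through an invariant measure is an idea of Furstenberg (see \cite{Fur}).

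The paper is organized as follows. Section \ref{sec2} contains heat kernel bounds which do not depend on noncollapsing. Section \ref{sec3} describes the limits, and Section \ref{sec4} constructs the conserved quantity for their Killing fields. Theorem \ref{thmA} is proved in Section \ref{sec5} and Theorem \ref{thmB} in Section \ref{sec6}.

\section{Gaussian bounds of the conjugate heat kernel}\label{sec2}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$. We use the following estimates from \cite[Section 7]{Per} and \cite{Ye}. They follow from Hamilton's Harnack inequality and the variational formulas for $\ell$, and need no volume assumption:
\begin{gather}
|\nabla\ell|^2+R+|\partial_t\ell|\le \frac{C\ell}{t}\quad\text{a.e.},\label{l1}\\
\frac{c\,d_t^2(x,x')}{t}\le1+\ell(x,t)+\ell(x',t),\label{l2}\\
(\partial_t+\Delta)(4t\ell)\le2n\quad\text{weakly},\qquad \min\ell(\cdot,t)\le\frac n2 .\label{l3}
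\end{gather}
Since $|Rm|\le CR$, the curvature is controlled by $\ell$. If $\ell(p,t)\le n/2$, then $1+\ell(\cdot,t)$ is comparable to $1+d_t^2(p,\cdot)/t$.

Put $A=2t(Rc+\nabla^2f)$, regarded as a symmetric endomorphism. Perelman's entropy formulas hold for complete flows with bounded curvature (see \cite[Section 2.2]{CMZ}). They read
\begin{gather}
t\,\W'(t)=-\frac12\int_M|A-I|^2d\nu_t\ ,\qquad tN(t)=\int_0^t\W(s)\,ds\ ,\label{W1}\\
tN'(t)=\W-N=t\int_M(|\nabla f|^2+R)\,d\nu_t-\frac n2\in\Big[-\frac n2,0\Big].\label{W2}
\end{gather}

The next proposition is a version of the Gaussian bounds in \cite{Xu, Zh, Bam1}, in the form we need.

\begin{prop}\label{gauss}
There is a function $\Psi:[0,\infty)\to\R$, increasing and depending only on $n$, such that at every time
\begin{gather}
\nu_t\{\ell>b\}\le Ce^{-cb}\qquad (b\ge0),\label{tail}\\
c\ell-C\le f-\ln\V\le\Psi(\ell),\label{fbound}\\
\ln\V-C\le\W\le N\le\ln\V .\label{comp}
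\end{gather}
\end{prop}

\pf By \eqref{l3}, the function $4t\ell-2nt$ is a supersolution of the heat equation in the direction of decreasing $t$. It is bounded below on bounded time intervals and tends to $0$ at $(y,0)$. Comparison with the heat kernel gives
\begin{equation}\label{mean}
\int_M\ell\,d\nu_t\le\frac n2 .
\end{equation}
In particular $\nu_t\{\ell\le n\}\ge1/2$. The Hein--Naber inequality \cite{HN}, \cite[Proposition 2.2]{CMZ} states that
\[
\nu_t(U)\,\nu_t(U')\le\exp\big(-d_t^2(U,U')/8t\big).
\]
As $\sqrt\ell$ is $C/\sqrt t$-Lipschitz, \eqref{tail} follows.

Now scale so that $t=1$. Choose $p$ with $\ell(p,1)\le n/2$ and let $v=V_1(B_1(p,1))$. By \eqref{l1}, \eqref{l2} and volume comparison,
\begin{equation}\label{vol}
cv\le\V(1)\le Cv\ ,\qquad\int_{\{\ell>b\}}e^{-\ell}d\mu_1\le Cv\,e^{-b/2}.
\end{equation}

Given $x$, let $r=c(1+\ell(x,1))^{-1/2}$. On $B_1(x,r)\times[1-r^2,1]$ we have $|Rm|\le r^{-2}/100$, and $1+\ell$ varies by a bounded factor. Pull $H$ back by $\exp_x$, whose multiplicity on a ball of radius $r/2$ is at most $Cr^n/V_1(B_1(x,r))$. The parabolic mean value inequality and \eqref{tail} give
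\[
H(x,1)\le \frac{Ce^{-c\ell(x,1)}}{V_1(B_1(x,r))} .
\]
The denominator is at least $cv(1+\ell(x,1))^{-n}$. This proves the left inequality in \eqref{fbound}.

At time $1/2$ the set $\{\ell\le n\}$ carries half of the mass and has volume at most $Cv$. So it contains a point where $H\ge c/v$. A chain of local Harnack inequalities from this point to $(x,1)$, each applied in an exponential chart, proves the right inequality.

Finally, Jensen's inequality gives $\int(f-\ell)\,d\nu_t\le\ln\V$, so $N\le\ln\V$ by \eqref{mean}. The rest of \eqref{comp} follows from \eqref{fbound} and \eqref{W2}.
\qed

\section{Blow-down limits and their collapsed fields}\label{sec3}

A \textbf{pointed solution} is an ancient solution together with the point $y$ and a $g(1)$-orthonormal frame $p$ at a point where $\ell(\cdot,1)\le n/2$. The rescalings $g_i$ of Section \ref{sec1} are of this kind, because $\ell$, $f$, $\W$, $N$ and $\V$ are scale invariant.

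A \textbf{broken line} $\sigma$ is a finite sequence of vectors in $\R^n$. Starting from $p$, follow successively the $g(1)$-geodesics which have these initial velocities in the parallel frame. This \textbf{development} ends at a frame $p\cdot\sigma$, where $\ell$ is bounded in terms of the length $|\sigma|$. So there is $\rho=\rho(n,|\sigma|)$ for which the exponential map $\pi$ at $p\cdot\sigma$ is a local diffeomorphism on the Euclidean ball $B_{10\rho}$.

A \textbf{deck transformation} is a map $\gamma:B_{5\rho}\to B_{10\rho}$ with $\pi\gamma=\pi$ and $\gamma(0)\in B_\rho$. It preserves all pulled-back objects. We identify it with the image of the standard frame at $0$. The \textbf{chart} at $p\cdot\sigma$ consists of the pull-backs of $g(t)$, $\ell$ and $f-\W(1)$ for all $t>0$, together with the measure
\begin{equation}\label{count}
\fm=e^{\W(1)}\sum_\gamma\delta_\gamma
\end{equation}
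on the frames over $B_\rho$.

The number of deck transformations is comparable to $\rho^n/V_1(\pi B_\rho)$, and hence to $e^{-\W(1)}$ by \eqref{comp} and \eqref{vol}. So the mass of $\fm$ is bounded. By the pigeonhole principle, the $\epsilon$-neighborhood of each $\gamma$ with $\gamma(0)\in B_{\rho/2}$ has mass at least $c(n,|\sigma|,\epsilon)>0$. Therefore weak convergence of the measures $\fm$ implies local Hausdorff convergence of their supports.

The \textbf{state} of a pointed solution is the family of its charts, indexed by the broken lines with rational entries. We use locally smooth convergence for $g$ and $f-\W(1)$, locally uniform convergence for $\ell$, and weak convergence for $\fm$. By Section \ref{sec2}, Shi's estimates and parabolic regularity, the closure $\mathcal X$ of the set of all states is compact and metrizable. We also call its elements states, and we keep the notation $f$ for the limit of $f-\W(1)$.

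The transition maps between overlapping charts pass to the limit. Thus in every state one can follow paths from chart to chart and develop any broken line. The estimates \eqref{l1} and \eqref{l2} remain true. In a convergent sequence, a fixed finite set of charts covers each region $\{\ell\le b\}$.

In a state, the support of $\fm$ is a closed local group of isometries of all the metrics $g(t)$, and it preserves $f$ and $\ell$. It is a local Lie group with nilpotent Lie algebra $\fn$; see \cite{Fu} and \cite[Section 5]{Lo1}. The elements of $\fn$ are the collapsed fields. They continue uniquely along every path, possibly with monodromy.

Near the identity $\fm$ is nonzero and left invariant, so it is a Haar measure. It therefore defines a Lebesgue measure on $\fn$, again denoted by $\fm$ (a positive number if $\fn=0$). Transition maps conjugate deck transformations into deck transformations, so \emph{continuation along a path preserves the measure $\fm$ on $\fn$}.

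Let $\ft\subset\fn$ be the space of collapsed fields which are parallel for every $g(t)$. For $X\in\ft$ we have $Rc(X)=0$ and $Xf=0$. Hence
\begin{equation}\label{AX}
AX=0\qquad\text{for }X\in\ft .
\end{equation}

\begin{definition}
$\mathcal S_k$ is the set of states in which, in every chart, $\dim\ft=k$ and $A$ is the orthogonal projection $P$ onto $\ft^\perp$ at all times. We put $\mathcal S=\bigcup_k\mathcal S_k$.
\end{definition}

The sets $\mathcal S_k$ are disjoint. They are closed, by \eqref{AX} and the Hausdorff convergence of the supports of $\fm$.

We also need a lower bound for the entropy in terms of the smallest orbit.

\begin{lemma}\label{orbit}
Let pointed solutions $(M_i,g_i)$ converge to a state in which some orbit of $\fn$ has dimension $j$. Let $\iota_i=\min\{1,\operatorname{inj}(M_i,g_i(1))\}$. Then $e^{\W_i(1)}\ge c'\iota_i^{\,j}$ for large $i$, with $c'>0$ independent of $i$.
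\end{lemma}

\pf Center a chart on this orbit. Let $Z$ be the orbit of $0$ under the limit pseudogroup, and choose $r$ so small that $Z\cap B_{4r}$ is a $j$-dimensional disc and $\psi=d_1^2(\cdot,Z)$ is smooth on $B_{3r}$. Let $\chi$ be a cutoff function which equals $1$ on $B_r$ and is supported in $B_{2r}$. On $B_{r/2}$ define
\[
\psi_i(z)=\frac{\sum_\gamma\chi(\gamma z)\psi(\gamma z)}{\sum_\gamma\chi(\gamma z)}\ ,
\]
where the sums are over the deck transformations of $M_i$. The function $\psi_i$ is invariant under them. The denominator is comparable to the number of terms, and $\psi$ is invariant under the limit pseudogroup. So $\psi_i\to\psi$ smoothly.

Let $\Pi_i$ be the spectral projection of $\nabla^2\psi_i$ for its $n-j$ eigenvalues near $2$. By the implicit function theorem, $Z_i=\{\Pi_i\nabla\psi_i=0\}$ is a $j$-dimensional submanifold which converges to $Z$ in $C^1$. It is invariant under the deck transformations.

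Take $z_i\in Z_i$ with $z_i\to0$. The preimages of $\pi z_i$ in $B_{r/4}$ lie on $Z_i$ and are $\iota_i$-separated. So there are at most $C'\iota_i^{-j}$ of them. Their number is also comparable to $e^{-\W_i(1)}$.
\qed

\section{A conserved quantity for Killing fields}\label{sec4}

By Hamilton's strong maximum principle \cite[Section 8]{Ham86}, which is local, every state satisfies
\begin{equation}\label{rank}
\operatorname{rank}Rm(x,t)\ge\operatorname{rank}Rm(x',t')\qquad\text{for all }x,x'\text{ and }t<t'.
\end{equation}
We call a state \textbf{split} if this rank is constant. In that case the same principle shows that the image of $Rm$ is parallel, is the local holonomy algebra, and does not depend on time in an evolving orthonormal frame. So the flow is locally the product of a static flat factor and irreducible factors with $Rc>0$. Each collapsed field is a sum of Killing fields of the factors, and $\ft$ consists of those collapsed fields which are translations of the flat factor.

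Consider an irreducible factor of dimension $q$. By the Berger--Simons theorem \cite[Chapter 10]{Be}, either it is Einstein at all times, or its holonomy algebra is $\mathfrak{so}(q)$ with $q\ge3$, or its holonomy algebra is $\mathfrak u(q/2)$. In the second case $Rm>0$. In the third case the sectional curvature is positive, because a nonzero decomposable two-vector has nonzero $(1,1)$-part.

\subsection*{The orbit space of a factor}
Following the factor along paths gives a family of $q$-dimensional charts in which every broken line can be developed. Let $\tau$ be a finite collection of tensor fields on the factor which continue along all paths. Call two frames equivalent if, for every broken line, the components of $Rm_{g(1)}$, of all $g(t)$ and of $\tau$ agree at the ends of the two developments. By Cartan's theorem, this means that the frames are related by a local isometry of flows which preserves $\tau$ and continues along every path. So the induced relation on points does not depend on the choice of the time $1$.

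Let $Y_\tau$ be the set of equivalence classes of the points reached by paths, each carrying its continuation of $\tau$. Give it the distance defined by the infimum of lengths of paths. This is a metric, because the equivalence relation is closed. The usual proof of the Hopf--Rinow theorem uses only the compactness of small spheres and the shortening of corners. It shows that any two points of $Y_\tau$ are joined by a minimizing geodesic running through the charts. Consequently closed balls are compact, the second variation formula applies to minimizing geodesics, and Myers' theorem holds.

We write $Y$ when $\tau$ is empty, and $Y_X$ when $\tau$ is the component $X$ of a collapsed field in this factor. The flow of $X$ preserves equivalence classes in both spaces. The space $Y$ is compact if and only if $Rc$ has a positive lower bound on it. This does not depend on the time. When it holds, all the spaces $Y_\tau$ have a common bound on their diameter.

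\begin{definition}
A split state is \textbf{tame} if every factor with holonomy $\mathfrak{so}(q)$, $q\geq3$, and with compact $Y$ has constant curvature at all times.
\end{definition}

\begin{lemma}\label{soul}
Suppose that a factor has positive sectional curvature and that $Y$ is noncompact. Then there is a point $o$ at which the components in this factor of all collapsed fields vanish. For each such component $X$, the function $|\nabla X|$ is constant on the zero set of $X$ in $Y_X$.
\end{lemma}

\pf Fix a time and a point of $Y$. Let $b$ be the supremum of the Busemann functions $\lim_{s\to\infty}(s-d(\cdot,\alpha(s)))$ over all rays $\alpha$ from that point. As in \cite{GM, Wu}, the second variation formula along asymptotic rays shows that $b$ is convex, and that $e^b$ is strictly convex, along every nonconstant geodesic in a chart. A noncompact sublevel set of $b$ would contain one of the rays $\alpha$, along which $b\to\infty$. So $b$ attains its minimum at some point $o$. In a chart this minimum is isolated, and $b$ is invariant under the flow of $X$. Hence $X(o)=0$.

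Lift $o$ to $Y_X$. The zero set of $X$ is locally a connected submanifold along which $|\nabla X|$ is constant. So
\[
Z=\{X=0,\ |\nabla X|\ne|\nabla X|(o)\}
\]
is closed in $Y_X$. Suppose that it is nonempty, and take a shortest geodesic from $Z$ to $o$. It starts at some $z\in Z$ with velocity $w$ normal to the zero set.

The directional derivative $b'(z;\cdot)$ is convex and invariant under the rotations $\exp(s\nabla X)$. The average of $w$ under these rotations is $0$, so $b'(z;w)\ge0$. By strict convexity, $b$ increases strictly along the geodesic. This contradicts the choice of $o$.
\qed

\begin{prop}\label{norm}
In a tame state there is a positively homogeneous function $\|\cdot\|_*$ on $\fn/\ft$ which is comparable to a norm. It is unchanged by continuation along paths, by a change of the time, and by rescaling the metric. It depends in a Borel way on the state and the field.
\end{prop}

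\pf We define $\|\cdot\|_*$ on each factor and take the sum. The sum does not depend on the ordering of the factors. Let $X$ be the component of a collapsed field in one factor, and let $\|X\|=|X|+|\nabla X|$ at the base point. The pair $(X,\nabla X)$ satisfies a linear ordinary differential equation along geodesics, with coefficients given by the curvature. So, along geodesics of bounded length, $|X|+|\nabla X|$ stays comparable to $\|X\|$, with constants independent of $X$.

\emph{Case 1: the flat factor.} Put $\|X\|_*=|\nabla X|$. This is constant in space and time, and it vanishes exactly on translations.

\emph{Case 2: the holonomy is neither $\mathfrak{so}(q)$ nor $\mathfrak u(q/2)$, or it is $\mathfrak{so}(q)$ with $q\ge3$ and $Y$ is compact.} By tameness the factor is Einstein, so its Ricci tensor does not depend on time. Put
\[
\|X\|_*=\sup_{Y_X}Rc(X,X)^{1/2}.
\]
This is a supremum over all continuations of $X$. It is finite by Myers' theorem, and it is a norm.

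\emph{Case 3: the holonomy is $\mathfrak u(q/2)$ and $Y$ is compact.} Here $X$ has a zero, by Berger's argument, which we recall. Suppose that $|X|$ has a positive minimum on the compact space $Y_X$. At the minimum $\nabla_XX=0$, so the skew map $\nabla X$ acts on the odd-dimensional space $X^\perp$ and annihilates a unit vector $w$ there. The second derivative of $\frac12|X|^2$ in the direction $w$ is $-|X|^2K(w,X)<0$, which is impossible. We put
\begin{equation}\label{zero}
\|X\|_*=\sup\{|\nabla X|(z):\ z\in Y_X,\ X(z)=0\}.
\end{equation}
The diameter of $Y_X$ is bounded independently of $X$, so $\|X\|_*$ is comparable to $\|X\|$.

\emph{Case 4: $Y$ is noncompact.} The sectional curvature is then positive, and we again use \eqref{zero}. By Lemma \ref{soul}, $\|X\|_*=|\nabla X|(o)$, which is comparable to $\|X\|$.

At a zero of $X$, the endomorphism $\nabla X$ is the linearization of $X$, and $|\nabla X|^2=-\operatorname{tr}(\nabla X)^2$. So \eqref{zero} does not depend on the metric. This gives the invariance in Cases 3 and 4, and it is clear in Cases 1 and 2.

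For measurability, note that $\fn$ is the tangent space to the support of $\fm$, and that the splitting is determined by $Rm$ at the base point. Compactness of $Y$ is the condition $\inf Rc>0$. Every point of $Y_X$ is reached by a single geodesic from the base point. Thus all suprema and infima above are taken over closed subsets of $\R^q$, defined by functions which are continuous in the state, in the initial data of $X$ and in the velocity of the geodesic. They are therefore Borel.
\qed

For a tame state we now define a second Lebesgue measure $\fm_*$ on $\fn$. It is the product of the $g(1)$-volume on $\ft$ with the Lebesgue measure on $\fn/\ft$ which gives mass one to $\{\|\cdot\|_*\le1\}$. The \textbf{renormalized entropy} of the state is the finite Borel function
\begin{equation}\label{theta}
\vartheta=\ln(\fm/\fm_*).
\end{equation}

\section{The limit of reduced volume and $\W$-entropy}\label{sec5}

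Let $(M,g(t))$ be an ancient solution. For each $m\in\mathbb Z$ choose a frame $p_m$ which makes $e^{-m}g(e^mt)$ a pointed solution, and let $\omega_m$ be its state. By \eqref{l1} and \eqref{l2} we can write $p_{m+1}=(p_m\cdot\xi_m)a_m$, where $\xi_m$ lies in a fixed ball of $\R^n$ and $a_m$ in a fixed compact subset of $GL(n)$. By \eqref{W2}, the number
\[
\beta_m=\W(e^{m+1})-\W(e^m)
\]
lies in $[-n,0]$.

Let $\Omega$ be the closure of the set of all sequences $(\omega_m,\xi_m,a_m,\beta_m)_{m\in\mathbb Z}$ obtained in this way from $n$-dimensional ancient solutions. It is a compact metrizable space on which the shift $T$ acts. For an element of $\Omega$, all the states $\omega_m$ describe one limit flow. One passes from $\omega_m$ to $\omega_{m+1}$ by moving the base point and rescaling. By \eqref{count}, this multiplies $\fm$ by $e^{\beta_m}$.

\begin{prop}\label{mono}
If $\omega_0$ is tame, then $\vartheta(\omega_1)\le\vartheta(\omega_0)$. If equality holds, then $A=P$ in every chart of $\omega_0$ for $1\le t\le e$.
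\end{prop}

\pf Let $k=\dim\ft$. The flat factor is static, so passing to $\omega_1$ multiplies lengths in $\ft$ by $e^{-1/2}$. By Proposition \ref{norm}, it multiplies $\fm_*$ by $e^{-k/2}$. Hence
\[
\vartheta(\omega_1)-\vartheta(\omega_0)=\beta_0+\frac k2 .
\]
By \eqref{AX}, $|A-I|^2=k+|A-P|^2$ in every chart.

Take pointed solutions $M_i$ which converge to the given element of $\Omega$. By \eqref{W1},
\[
-2\beta_0=\lim_{i\to\infty}\int_1^e\int_{M_i}|A-I|^2\,d\nu_t\,\frac{dt}t .
\]
The integrand is at least $k-o(1)$ on each region $\{\ell\le b\}$. By \eqref{tail}, these regions carry almost all of the mass when $b$ is large. So $-2\beta_0\ge k$.

Suppose that $A\ne P$ somewhere. Then the integrand exceeds $k$ by a fixed amount on an open subset of a chart, over an interval of times. The image of this subset in $M_i$ has volume at least $c'e^{\W_i(1)}$, and on it $H\ge c'e^{-\W_i(1)}$ by \eqref{fbound}. So $-2\beta_0>k$.
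\qed

To obtain tameness we use the pinching sets of B\"ohm and Wilking \cite[Theorems 3.1 and 4.1]{BW}. For $q\ge3$ and $\Lambda>1$ there is a closed convex $O(q)$-invariant set $F_\Lambda$ of curvature operators with the following properties:
\begin{itemize}
\item it contains $\{\Lambda^{-1}\le Rm\le\Lambda\}$;
\item it is preserved by Hamilton's ordinary differential equation;
\item its asymptotic cone consists of operators of constant curvature.
\end{itemize}
The way we apply them to ancient flows follows \cite{BHS}.

\begin{prop}\label{most}
For $\epsilon,\delta>0$ there is $L=L(n,\epsilon,\delta)$ with the following property. For every $n$-dimensional ancient solution and every set $J$ of at least $L$ consecutive integers,
\[
\#\{m\in J:\ \operatorname{dist}(\omega_m,\mathcal S)\ge\epsilon\}\le\delta\,\#J .
\]
\end{prop}

\pf Suppose not. Then there are $z_i\in\Omega$ and intervals $J_i$ with $\#J_i\to\infty$ for which the inequality fails. The averages of the Dirac measures at $T^mz_i$, $m\in J_i$, subconverge to a $T$-invariant probability measure on $\Omega$. It gives mass at least $\delta$ to the closed set $\{\operatorname{dist}(\omega_0,\mathcal S)\ge\epsilon\}$. We obtain a contradiction by showing that $\omega_0\in\mathcal S$ almost surely.

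We use the following consequence of Poincar\'e recurrence: if a finite measurable function $u$ satisfies $u\circ T\le u$, then $u\circ T=u$ almost surely.

$\mathbf{Step\ 1}$. By \eqref{rank}, the rank of $Rm$ at the base point of $\omega_m$ at time $1$ is nonincreasing in $m$. So it is almost surely independent of $m\in\mathbb Z$. By \eqref{rank} again, $\omega_0$ is then split.

$\mathbf{Step\ 2}$. For a split state, let $\Lambda(\omega)$ be the least number $\Lambda\geq2$ such that $\Lambda^{-1}\le Rm\le\Lambda$ at time $1$ on every factor which has holonomy $\mathfrak{so}(q)$, $q\ge3$, and compact $Y$. This is a finite Borel function. By recurrence, almost surely there is a number $\Lambda$ with $\Lambda(\omega_m)\le\Lambda$ for infinitely many $m>0$.

For such $m$ and such a factor of $\omega_0$, we have $e^mRm(e^m)\in F_\Lambda$ everywhere. Hamilton's maximum principle \cite{Ham86} applies, because the distance from $e^mRm$ to $F_\Lambda$ attains its maximum on the compact space $Y$ and the argument at that point is local. It gives $e^mRm(t)\in F_\Lambda$ for all $t\le e^m$. Letting $m\to\infty$, we find that $Rm(t)$ lies in the asymptotic cone of $F_\Lambda$. So $\omega_0$ is almost surely tame.

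$\mathbf{Step\ 3}$. By Proposition \ref{mono} and recurrence, $\vartheta(\omega_m)$ is almost surely independent of $m\in\mathbb Z$. The equality case then gives $A=P$ for all $t>0$, that is, $\omega_0\in\mathcal S$.
\qed

It remains to compute the three quantities near $\mathcal S_k$.

\begin{prop}\label{equation}
Let pointed solutions converge to a state in $\mathcal S_k$. In the limit, $\ell-f$ depends only on $t$. Moreover, for every $t>0$,
\[
\ln\V_i(t)-N_i(t)\to\frac k2\ ,\qquad \ln\V_i(t)-\W_i(t)\to k\ ,\qquad N_i(t)-N_i(1)\to-\frac k2\ln t .
\]
\end{prop}

\pf
$\mathbf{Step\ 1}$. The limit is locally $\R^k\times\Sigma$, and $f$ is a function on $\Sigma$ with $Rc+\nabla^2f=g/2t$. Put $\phi=t(|\nabla f|^2+R)$. The soliton identity $\nabla R=2Rc(\nabla f)$ gives $\nabla\phi=\nabla f$.

Along the flow of $\partial_t+\nabla f$, the metric of $\Sigma$ changes by scaling. The conjugate heat equation gives
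\[
(\partial_t+\nabla f)f=\Delta f+R-\frac n{2t}=-\frac k{2t} .
\]
Hence $\phi$ is constant along this flow, and
\begin{equation}\label{phi}
\partial_t\phi=-|\nabla\phi|^2\ ,\qquad f-\phi=\text{const}-\frac k2\ln t .
\end{equation}

At points where $\ell\le n/2$, both $\phi$ and $f-\ln\V$ are bounded by dimensional constants, by Proposition \ref{gauss} and parabolic regularity. So \eqref{fbound} gives $\phi\ge c\ell-C$. Also $|\nabla\phi|^2\le\phi/t$, which together with \eqref{l2} bounds $\phi$ from above. Thus, for all $t$,
\begin{equation}\label{phil}
c\ell-C\le\phi\le C(1+\ell).
\end{equation}

$\mathbf{Step\ 2}$. We show that $\ell=\phi$. By scaling it suffices to do this at a point $(x,1)$. Every curve $\eta$ on $[\epsilon,1]$ which ends at $x$ satisfies
\begin{equation}\label{dp}
2\ell(x,1)\le2\sqrt\epsilon\,\ell(\eta(\epsilon),\epsilon)+\int_\epsilon^1\sqrt t\,(R+|\eta'|^2)\,dt ,
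\end{equation}
and equality holds for some curve. Both facts pass from $M_i$ to the limit, since $\ell$ and the speed are bounded on $[\epsilon,1]$ along minimizing $\mathcal L$-geodesics.

First take for $\eta$ the integral curve of $\nabla\phi$. Along it $\phi$ is constant, so $\ell$ is bounded by \eqref{phil}, and the curve exists on all of $(0,1]$. The integral in \eqref{dp} equals $2(1-\sqrt\epsilon)\phi(x,1)$. Letting $\epsilon\to0$ gives $\ell\le\phi$.

For the converse, put $\theta(t)=\sqrt t/(\sqrt t+C\sqrt\epsilon)$, with $C$ as in \eqref{phil}. Then $2t\theta'=\theta(1-\theta)$. Along any curve, by \eqref{phi},
\begin{align*}
\frac d{dt}\big(2\sqrt t\,\theta\phi\big)
&=\sqrt t\,\Big[(2\theta-\theta^2)(|\nabla\phi|^2+R)-2\theta|\nabla\phi|^2+2\theta\langle\nabla\phi,\eta'\rangle\Big]\\
&\le\sqrt t\,(R+|\eta'|^2).
\end{align*}
At time $\epsilon$ we have $\theta\phi\le1+\ell$. Integrating along a curve with equality in \eqref{dp}, we obtain $\theta(1)\phi(x,1)\le\ell(x,1)+\sqrt\epsilon$. Letting $\epsilon\to0$ gives $\phi\le\ell$.

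$\mathbf{Step\ 3}$. Fix $t$. By Step 2 and \eqref{phi}, there are constants $b_i(t)$ such that $f_i-\ell_i-b_i(t)\to0$ uniformly on each region $\{\ell_i\le b\}$. They satisfy $b_i(t)-b_i(1)\to-\frac k2\ln t$.

By \eqref{tail}, \eqref{fbound} and \eqref{vol}, the complement of this region contributes arbitrarily little, for large $b$, to the integrals of $1$, $\ell_i$, $|f_i-b_i|$ and $e^{f_i-\ell_i-b_i}$ against $\nu_t$. Since $\V_i=\int e^{f_i-\ell_i}d\nu_t$, we get
\begin{equation}\label{bi}
\ln\V_i=b_i+o(1)\ ,\qquad N_i=b_i+\int_{M_i}\ell_i\,d\nu_t-\frac n2+o(1).
\end{equation}

Let $\zeta$ be a cutoff function of $\sqrt{\ell_i}$ which equals $1$ on $\{\ell_i\le b^2\}$ and satisfies $|\nabla\zeta|\le C/(b\sqrt t)$. Integration by parts gives
\[
\int\zeta\,t(|\nabla f_i|^2+R)\,d\nu_t=\frac12\int\zeta\operatorname{tr}A\,d\nu_t+t\int\langle\nabla\zeta,\nabla f_i\rangle\,d\nu_t .
\]
By \eqref{W2}, the last term is at most $C/b$ in absolute value. Let $i\to\infty$ and then $b\to\infty$. As $\phi=\ell$ and $\operatorname{tr}A=n-k$ in the limit, we obtain $\int\ell_i\,d\nu_t\to(n-k)/2$. With \eqref{bi}, this proves the two statements about $N_i$.

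By \eqref{W1}, the integral of $\W_i(t)-N_i(1)$ over any compact interval in $(0,\infty)$ converges to that of $-\frac k2(\ln t+1)$. These functions are monotone, so they converge pointwise. Hence $\W_i-N_i\to-k/2$.
\qed

\medskip
\noindent{\it Proof of Theorem \ref{thmA}:}~By Proposition \ref{most}, there is a set of positive integers of density one along which $\operatorname{dist}(\omega_m,\mathcal S)\to0$. Let $E$ be the union of the corresponding intervals $[e^m,e^{m+1})$. A blow-down limit along $E$ differs from a limit of such $\omega_m$ by a bounded rescaling and a change of the base point. So it lies in some $\mathcal S_k$, and Proposition \ref{equation} gives (1) and (2).

Suppose that $k=0$ and the limit is flat. Then $\nabla^2\ell=g/2t$, so following one straight line we reach a critical point of $\ell$. It is isolated, so all collapsed fields vanish there. Lemma \ref{orbit} with $j=0$ shows that the sequence is noncollapsed. The limit is therefore a complete flat manifold carrying a function with Hessian $g/2t$. So it is $\R^n$, and $\ell=\phi=|x|^2/4t$.

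By \eqref{vol}, $\V(t_i)\to1$. As $\V\le1$ is nonincreasing, $\V\equiv1$, and the flow is Euclidean by the equality case in \cite[Section 7]{Per}.
\qed

\section{The decay rate of the reduced volume}\label{sec6}

The additional ingredient in this section is that an ancient solution does not collapse at a fixed scale.

\begin{lemma}\label{inj}
For every ancient solution, $\inf_{t\ge0}\operatorname{inj}(M,g(t))>0$.
\end{lemma}

\pf We have $\operatorname{inj}(M,g(0))>0$. This is clear if $M$ is closed, and it is Sharafutdinov's theorem \cite{Sh} otherwise. Since the curvature is bounded, there is $\rho>0$ which is less than the conjugate radius of every $g(t)$.

Consider a geodesic loop at $x$ whose $g(t_0)$-length is less than $\rho$. By the implicit function theorem it continues to a family of $g(t)$-geodesic loops at $x$ as $t$ decreases. By the first variation formula and $Rc\ge0$, its length does not increase as $t$ decreases. It cannot shrink to a point, because the injectivity radius at $x$ is bounded below on $[0,t_0]$. So the family reaches $t=0$, and the original loop has length at least $2\operatorname{inj}(M,g(0))$.
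\qed

\begin{lemma}\label{fixed}
Let $(M,g(t))$ be as in Theorem \ref{thmB}, and suppose that it is not a shrinking spherical space form. If $\omega_{m_i}\to\omega\in\mathcal S_k$ with $m_i\to\infty$, then some orbit of $\fn$ in $\omega$ has dimension $k$.
\end{lemma}

\pf The state $\omega$ is self-similar by Step 1 of the proof of Proposition \ref{equation}, so it is split by \eqref{rank}. We choose a point in each factor.

On the flat factor $\nabla^2f=P/2t$, and $f$ is invariant under $\ft$. So the restriction of $f$ to this factor has a critical point, which we choose. A collapsed field $X$ commutes with $\nabla f$, that is, $\nabla_X\nabla f=\nabla_{\nabla f}X$. At the chosen point this says that the flat component of $X$ lies in $\ker P=\ft$.

It remains to find, in each irreducible factor, a common zero of the components of the collapsed fields. If $Y$ is noncompact, Lemma \ref{soul} provides one.

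Suppose that $Y$ is compact and the factor is K\"ahler, with complex structure $J$. This includes the two-dimensional factors. The factor is irreducible with $Rc>0$, so its Killing fields are holomorphic, and they satisfy
\[
\nabla\operatorname{div}(JX)=\pm2Rc(JX).
\]
Since $\fn$ is nilpotent, its image in this factor has a basis $X_1,\dots,X_r$ such that $[X_a,X_j]$ lies in the span of $X_1,\dots,X_{j-1}$ for all $a$ and $j$. Let $\tau=(J,X_1,\dots,X_r)$, and let $Z_j$ be the common zero set of $X_1,\dots,X_j$ in the compact space $Y_\tau$, with $Z_0=Y_\tau$. In the charts $Z_j$ is a complex submanifold to which $X_{j+1}$ is tangent.

If $Z_j$ is nonempty, take a maximum point of $\operatorname{div}(JX_{j+1})$ on it. Differentiating in the direction $JX_{j+1}$ gives $Rc(X_{j+1},X_{j+1})=0$ there. So $Z_{j+1}$ is nonempty. By induction $Z_r$ is nonempty.

The only other possibility is that $n=3$, the limit is irreducible, and $Y$ is compact. Then $\Lambda^{-1}\le Rm\le\Lambda$ in $\omega$ at time $1$, for some $\Lambda$. By Myers' theorem $M$ is closed, and $e^{m_i}Rm(e^{m_i})\in F_{2\Lambda}$ on all of $M$ for large $i$. As in Step 2 of the proof of Proposition \ref{most}, $g(t)$ has constant curvature. We have excluded this case.
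\qed

\medskip
\noindent{\it Proof of Theorem \ref{thmB}:}~Spherical space forms are noncollapsed and satisfy the theorem with $k=0$, so we exclude them. Put
\[
r_m=-\frac{2N(e^m)}m\ ,\qquad s_m=2N(e^m)-2N(e^{m+1}).
\]
By \eqref{W2}, $0\le s_m\le n$. Also $r_m$ is the average of $s_0,\dots,s_{m-1}$, up to an error $O(1/m)$.

$\mathbf{Step\ 1}$. Suppose that $\omega_{m_i}$ converges to a state in $\mathcal S_j$, with $m_i\to\infty$. Then $s_{m_i}\to j$ by Proposition \ref{equation}. By Lemma \ref{inj}, the injectivity radius of $e^{-m}g(e^m)$ is at least $c'e^{-m/2}$. So Lemmas \ref{fixed} and \ref{orbit} give
\begin{equation}\label{lower}
\W(e^{m_i})\ge-\frac j2m_i-C'.
\end{equation}
By compactness, for each $\delta>0$ there is $\epsilon>0$ such that, for large $m$,
\begin{equation}\label{key}
\operatorname{dist}(\omega_m,\mathcal S_j)<\epsilon\quad\Longrightarrow\quad r_m\le j+\delta\ \text{ and }\ |s_m-j|\le\delta .
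\end{equation}

$\mathbf{Step\ 2}$. Let $k$ be the integer with $k-1<\limsup r_m\le k$. If $k=0$, then $r_m\to0$. Otherwise choose $\delta>0$ so small that $k-1+2\delta<\limsup r_m$ and $(n+3)\delta<1$. Take $\epsilon$ from \eqref{key} and $L=L(n,\epsilon,\delta)$ from Proposition \ref{most}.

Suppose that $m$ is large and $r_m>k-1+2\delta$. Then $r_{m'}>k-1+\delta$ for $m\le m'<m+L$. By \eqref{key}, each of these $m'$ with $\operatorname{dist}(\omega_{m'},\mathcal S)<\epsilon$ corresponds to some $j\ge k$, and so it has $s_{m'}\ge k-\delta$. Proposition \ref{most} gives
\[
(m+L)r_{m+L}-mr_m\ge L(1-\delta)(k-\delta)\ge L\big(k-(n+1)\delta\big).
\]
As $k-(n+1)\delta>k-1+2\delta$, we have $r_{m+L}>k-1+2\delta$ again. Iterating, we obtain $\liminf r_m\ge k-(n+1)\delta$. Since $\delta$ is arbitrary, $r_m\to k$. With \eqref{comp}, this proves the three limits.

$\mathbf{Step\ 3}$. By \eqref{key}, no $\mathcal S_j$ with $j<k$ contains a limit of the states $\omega_m$ as $m\to\infty$. The average of the $s_m$ tends to $k$. So the integers $m$ for which $\omega_m$ is near some $\mathcal S_j$ with $j>k$ have density zero, and we remove the corresponding intervals from $E$.

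If $k=0$, then \eqref{lower} with $j=0$ and the monotonicity of $\W$ show that the entropy is bounded. So the solution is noncollapsed \cite{Zh}. Conversely, a noncollapsed solution has bounded entropy \cite{Zh}, and hence $k=0$.
\qed

\end{document}
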